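# Alternating Set Quantifiers When First-Order Quantifiers Are Free

Claude

*Autonomous unpublished manuscript*

**Abstract.** The closed monadic hierarchy of Ajtai, Fagin and Stockmeyer counts alternations of set quantifiers and lets first-order quantifiers occur anywhere at no cost. Its strictness is a long-standing open problem. We prove that, on pictures and on sparse graphs, this problem is equivalent to its counterpart with built-in arithmetic, which is a question of computational complexity.

In particular, if the hierarchy is infinite over pictures, or over any class of graphs that excludes a topological minor, then NL ≠ NP. In the case of pictures, the linear-time hierarchy must then be infinite as well.

## 1 Introduction

A hierarchy theorem is only as informative as its way of measuring formulas. Monadic second-order logic (MSO) is known to gain power with each alternation of set quantifiers, provided that these are gathered at the front of the formula. But moving a set quantifier past a first-order one creates alternations that were not there before. This article asks what remains when such alternations are not counted.

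### 1.1 Motivation and Related Work

Matz, Schweikardt and Thomas [MT97, MST02] showed that the prenex hierarchy is strict over grids and graphs. Reiter [Rei16] transferred their result to modal logic with set quantifiers. The same source now underlies strictness theorems for distributed decision [Rei24, MR+26]. Yet these separations say nothing about the polynomial hierarchy: the witnesses of [MT97] all lie in NP.

Ajtai, Fagin and Stockmeyer [AFS00] proposed a more robust measure. In their *closed monadic hierarchy*, first-order quantifiers may be interleaved freely with set quantifiers. Its first level is *closed monadic NP*. They asked whether this hierarchy is strict, and observed that a collapse would collapse the polynomial hierarchy. One could still hope for an unconditional proof of strictness, by games or by automata on grids. Various restricted patterns of interleaving were indeed separated in this way [AFS00, Mat02, JM01, KL04].

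### 1.2 Contribution

We show that, on pictures and sparse graphs, any such proof would separate complexity classes. The closed hierarchy collapses on these structures if and only if it collapses in the presence of addition and multiplication. Built-in arithmetic is the setting in which logical lower bounds become computational ones, so the apparent weakness of plain graphs gives no advantage.

The idea is to cut a graph into pieces, each of which stores the MSO type of everything below it. A free first-order quantifier lets us verify one piece at a time. We arrange for every piece to be so well connected that arithmetic is definable on it. The main difficulty is to define the pieces. A graph may have narrow cuts at all scales simultaneously, and the alternation level of our formulas must not depend on the sizes of those cuts.

Several ingredients have precedents. We use the counters of Stockmeyer [Sto74] and the simulation of Nepomnjaščiĭ [Nep70]; a related machine hierarchy was linked to NL versus NP by Pollett and Miles [PM08]. Cohesion is a form of unbreakability [CK+18]. Firm cuts are a tie-broken version of Korhonen's doubly well-linked separations [Kor24], and the splitting argument of Lemma 14 goes back to Robertson and Seymour [RS91]. Bojańczyk and Pilipczuk [BP16] define tree decompositions in MSO, with a separate formula for each width. Section 6 borrows their two-stage plan and obtains a single formula. Lemma 11 is an edge-cut relative of a theorem of Bourneuf et al. [BJ+26], and it relies, like theirs, on Simon's theorem.

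We do not decide whether the hierarchy is strict. Nor do we treat all graphs: dense graphs with vertex set quantifiers, in particular, remain outside our results.

### 1.3 Outline

Section 2 fixes the terminology, and Section 3 states the results. Section 4 derives them from three auxiliary statements, which can be taken on trust at a first reading. Section 5 proves the two that concern counting. Sections 6 and 7 prove the third, the decomposition theorem.

## 2 Notation and Terminology

### 2.1 Structures

All structures are finite. A *picture* is a rectangular grid with its two successor relations. Pictures and graphs may carry any fixed number of unary labels. A graph is *subcubic* if its maximum degree is at most 3.

An *ordered graph* has a linear order on its vertices, which induces one on its edges. In ordered graphs, quantifiers range over edges and edge sets too. Multigraphs obtained by contraction inherit both orders and lose their loops.

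We use two classes with arithmetic on {0,…,n−1}. A structure in WORD has addition, multiplication and a unary predicate. A structure in PERM has addition, multiplication and a permutation.

Let exp₀(k) = k and exp_{h+1}(k) = 2^{exp_h(k)}. A function is *elementary* if it is bounded by some exp_h on positive arguments. We take such functions to be increasing.

### 2.2 The Closed Hierarchy

Let CΣ₀ and CΠ₀ be first-order logic (FO). The class CΣ_{ℓ+1} is the closure of CΣ_ℓ ∪ CΠ_ℓ under conjunction, disjunction, first-order quantifiers and existential set quantifiers. The class CΠ_{ℓ+1} is its dual. Thus CΣ₁ is closed monadic NP.

The hierarchy *collapses to level ℓ* over a class of structures if every MSO sentence is equivalent on that class to a CΣ_ℓ-sentence. If there is no such ℓ, it is *infinite*.

Our interpretations may use parameters and finitely many copies of each element. Pulling a sentence back through an interpretation of level c raises its level by at most c+1. A level ℓ ≥ 1 is not raised at all if the interpreted relations and their complements are CΣ₁-definable. A family of formulas is *shallow* if its levels are bounded by an absolute constant.

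Finitely many unary predicates can be packed into a single one on a longer word, by FO interpretations in both directions. Likewise, finitely many predicates and partial injections can be packed into one permutation. We therefore allow these richer signatures in WORD and PERM.

### 2.3 Cuts

For a set X of vertices, X̄ is its complement, ∂X is the set of edges leaving it, and d(X) = |∂X|. The function d is submodular:

d(X∩Y) + d(X∪Y) ≤ d(X) + d(Y).

In a subcubic graph, a flow of at most one unit per edge is described by two edge sets, and its conservation law is first-order. By Menger's theorem, minimum cuts between given sets are therefore MSO-definable.

For an edge set W of an ordered graph, let W(X) consist of the edges of W whose smaller end lies in X. Given a function T, we call W *T-cohesive* if

min(|W(X)|, |W(X̄)|) ≤ T(d(X)) for every X.

A family of sets is *laminar* if any two members are disjoint or comparable. The *children* of a member are the maximal members properly inside it. Suppose the family contains all singletons. Represent each other member X by its least vertex outside the child that contains min X. Distinct members get distinct representatives, so set variables can attach labels to the members.

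### 2.4 Two Facts about Arithmetic

**(A1)** *Over WORD and PERM, every property in NL is CΣ₁-definable.*

This is Nepomnjaščiĭ's argument. Such a property is reachability in an FO-definable graph on k-tuples [Imm99]. For large n, one set can encode a list of ⌈√n⌉+1 tuples. Guess checkpoints along a path, select two consecutive ones with a universal first-order quantifier, and repeat 2k times.

**(A2)** *Multiplication is FO-definable from addition and the set of squares* [Sch05]. That set is itself characterized by an FO condition on consecutive differences.

## 3 Main Results

Our first theorem is exact at every level.

**Theorem 1 (Pictures).** *For every ℓ ≥ 1, the closed hierarchy collapses to level ℓ over pictures if and only if it collapses to level ℓ over WORD.*

The second theorem is the main one. Item (b) includes planar graphs, all proper minor-closed classes, and all classes of bounded degree.

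**Theorem 2 (Graphs).** *The following are equivalent.*

- (a) *The closed hierarchy collapses over subcubic graphs.*
- (b) *It collapses over every class of graphs that excludes a topological minor.*
- (c) *It collapses over ordered graphs with edge set quantifiers.*
- (d) *It collapses over PERM.*

Both WORD and PERM are within reach of complexity theory, which gives the following.

**Corollary 3.** *The implications in this table hold.*

| Hypothesis | Consequence |
|---|---|
| NL = NP | Over pictures, MSO equals closed monadic NP. |
| NL = NP | Statements (a)–(d) hold. |
| The linear-time hierarchy collapses | The closed hierarchy collapses over pictures. |
| The polynomial hierarchy is infinite | The closed hierarchy is infinite over pictures and over subcubic graphs. |

For graphs, the proof loses a constant number of levels, so we do not obtain a collapse to closed monadic NP itself.

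The results also apply to the modal logic HGS of [Rei16], once modalities are allowed to occur freely between set quantifiers. The standard translation embeds each resulting level into the same closed level. Conversely, ∀x ψ can be expressed as: "at every point, there is a singleton X containing that point such that ψ". Being a singleton costs one universal set quantifier. With the dual translation, this embeds closed level ℓ ≥ 1 into modal level ℓ+1. Over pictures and graphs, the two hierarchies thus collapse together.

## 4 Top-Level Proofs

### 4.1 Types and Their Codes

Fix an MSO sentence φ about labeled graphs or pictures. Write it in prenex form with q set quantifiers, using as atoms inclusions between sets and statements that some edge of a given kind leads from one set to another.

Let U be a set of vertices with its boundary edges listed in order. The *type* of subsets A₁,…,A_q of U records two things: the true atoms inside U, and, for each boundary edge, which A_i contain its end in U. For i < q, the type of A₁,…,A_i is the set of types of its extensions by one subset. The case i = 0 is the type of U. The type of the whole structure determines the truth of φ.

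A *code* of U spells out its type as a nested list, possibly padded. There is an elementary function L, with L(k) > k, such that U has a code of exactly L(d(U)) bits.

**Lemma 4.** *Let U be partitioned into parts. Suppose that a structure in WORD or PERM stores a code of each part, on disjoint sets of positions, and a further string γ. Suppose also that a fixed logspace machine can read these strings and determine how the boundary edges of the parts are matched with each other and with those of U. Then "γ is a code of U" is expressed by a fixed MSO sentence.*

*Proof.* Choosing a subset of U amounts to choosing a subset of each part. So we play the q-round back-and-forth game between γ and the product of the stored codes. A position marks one sublist of γ and one sublist of each stored code, and is described by finitely many sets. The legality of moves and the final comparison of atomic data are decidable in logarithmic space. Now apply (A1). ∎

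### 4.2 Three Black Boxes

**Lemma 5.** *For every h there is an FO formula R_h(x,y), built from a relation R₀, linear orders on two sets A and B, and finitely many set variables, with the following property. Suppose that |A| = |B| ≤ exp_h(m), and that R₀ relates x ∈ A to y ∈ B exactly when their positions are congruent modulo m. Then R_h is a bijection from A to B for some values of the set variables.*

In the next two statements, graphs are ordered, connected and subcubic.

**Proposition 6 (Counting).** *There is a shallow family of formulas Eq_T(A,B), one for each elementary T, about edge sets A and B. The formula implies |A| = |B|. The converse holds whenever A∪B is T-cohesive.*

**Proposition 7 (Decomposition).** *There are an elementary function E and a single MSO formula with set parameters, such that in every graph some choice of parameters defines a family 𝓛 of vertex sets with the following properties.*

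- (i) *𝓛 is laminar and contains the whole vertex set V and all singletons.*
- (ii) *Let W be an edge set, b ≥ 0 and j ≥ 1. Suppose that min(|W(Y)|, |W(Ȳ)|) ≤ b for every Y ∈ 𝓛 with d(Y) ≤ E(j). Then min(|W(X)|, |W(X̄)|) ≤ b·E(j) for every X with d(X) ≤ j.*

In other words, cohesion can be tested on the members of 𝓛 alone.

### 4.3 Proving the Theorem on Pictures

*Proof of Theorem 1.* Assume a collapse to level ℓ over WORD, and fix φ. We construct a CΣ_ℓ-sentence that implies φ, and is implied by it on pictures with m rows and at least m columns. Its disjunction with the transposed version is then equivalent to φ.

The sentence guesses a division into vertical strips. In the intended guess, their widths lie between L(m) and 2L(m), unless a single narrower strip covers the picture. Each strip except the last stores a code for the union of the strips up to and including itself.

For each strip, selected by a first-order quantifier, let J be its union with the preceding strip, if there is one. Read J column by column as a word, with the first row marked. By Lemma 4 and our assumption, a CΣ_ℓ-sentence over WORD checks the new code against the old one. For the last strip, it checks that the resulting type satisfies φ. It remains to define arithmetic on J.

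The relations "same row" and "same column", and the orders on rows and columns, are CΣ₁ together with their complements. To compare two sets of columns, guess a marked cell in each column of each set, and let R₀ say that two marks lie in the same row. Then assert that R_h is a bijection. This CΣ₁-formula implies equal cardinality. By Lemma 5, the converse holds in the intended J once exp_h(m) ≥ 4L(m).

We thus have CΣ₁-certificates for the sum of two column numbers, or for its overflow. The sentence checks that every pair of columns has a certificate. As sums are unique, the complement of addition is then CΣ₁ too.

Next, guess and verify a diagonal of J that reaches the last row. It converts row numbers into column numbers, so addition of positions becomes FO-definable from addition of columns. Finally, guess and verify the set of squares, and use (A2). All interpreted relations are CΣ₁ together with their complements, so the level stays ℓ.

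For the converse, fold a word of length n into a square picture of side ⌈√n⌉, marking the cells in use. This is an FO interpretation. The word and its arithmetic are MSO-definable in that picture, as we have just seen. So we can transfer a sentence to pictures, apply the collapse, and pull the result back. ∎

### 4.4 From Permutations to Subcubic Graphs

**Proposition 8.** *Suppose that the hierarchy collapses to level ℓ over PERM. Then every MSO sentence φ about labeled graphs is equivalent, over ordered connected subcubic graphs, to a sentence of level ℓ+O(1). The constant is absolute.*

*Proof.* Take 𝓛 from Proposition 7, and *select* some of its members from the bottom up. The *own edges* of a member X are the edges inside X that lie inside no selected proper submember. Select X if it has at least L(d(X)) own edges. In that case, call the first L(d(X)) of them its *code edges*, and write a code of X on them. The set V is always selected. It needs no storage, since it has only finitely many possible types.

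The *parts* of a selected X are its maximal selected proper submembers and its remaining single vertices. Let W_X consist of the own edges of X, the edges of ∂X, and the code edges of its parts.

We claim that W_X is T-cohesive for an elementary T that depends only on φ. Take Y ∈ 𝓛 with d(Y) = j. There are three cases.

- If Y contains X or is disjoint from it, then one of Y and Ȳ contains no edge of W_X entirely.
- Suppose Y lies within a part P. The edges of W_X inside Y are code edges of P. If Y = P, there are at most L(j). If Y is a smaller selected set, there are none. Otherwise they are own edges of the unselected set Y, so there are fewer than L(j).
- Otherwise Y is an unselected union of parts, with fewer than L(j) own edges. The boundary sizes of its parts sum to at most s = 2L(j)+j. Hence Y contains at most L(j) + s·L(s) edges of W_X.

Edges of ∂Y add at most j to these counts. Proposition 7(ii) proves the claim.

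Our sentence guesses the parameters of 𝓛, the selection, the code edges and the codes. It checks property (i). For each selected X, it then checks that of any two subsets of W_X, one is Eq_T to a subset of the other. This makes Eq_T exact on W_X. So addition on the ordered set W_X is definable, and by (A2), so is multiplication.

On finitely many copies of W_X, we now interpret a structure in PERM. Partial injections chain together, in order, the boundary edges and the code edges of each part. Unary predicates give the code bits and the labels of single-vertex parts, whose types come from a finite table. By Lemma 4 and the hypothesis, a sentence of level ℓ checks the code of X. For X = V, it checks that the type satisfies φ.

The intended guess passes these tests whenever φ holds. Conversely, if any guess passes them, induction on 𝓛 shows that all codes are correct, so φ holds. Apart from the sentence of level ℓ, we used a bounded nesting of shallow formulas. ∎

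### 4.5 Proving the Main Theorem

*Proof of Theorem 2.* Subcubic graphs exclude K₅ as a topological minor, so (b) implies (a).

**(a) ⇒ (d) and (c) ⇒ (d).** Fold a structure in PERM into a square grid and add the arcs of its permutation. Replace vertices and arcs by fixed subcubic gadgets that encode labels and directions. This graph, with an order if desired, is FO-interpretable in the original structure. The original is MSO-interpretable in the graph. Conclude as for Theorem 1.

**(d) ⇒ (c).** Replace each vertex of an ordered graph by one node for itself, followed by one node for each incident edge. Chain all nodes into a single path. Join the two nodes of each edge through a new middle node. Label the kinds of nodes and the start of the path.

The result is an ordered connected subcubic graph, FO-interpretable in the original. The original, including its order, is MSO-interpretable in the labeled graph alone. Apply Proposition 8. The resulting level does not depend on the number of labels.

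**(d) ⇒ (b).** Let the class exclude K_h as a topological minor. Its graphs are uniformly sparse, so their incidence graphs are MSO-interpretable in them with parameters [Cou03]. At a cost depending only on h, we may therefore quantify over edge sets.

Guess a depth-first forest, and put a virtual root above it. Let D_v be the subtree of v, and let N_v be its set of outside neighbors, all of which are ancestors of v. Call v *loose* if |N_v| < h.

For each loose v, guess the MSO theory, up to the quantifier rank of φ, of D_v with its edges to N_v. Here the vertices of N_v are distinguished in order of depth. There are finitely many such theories. By the standard composition theorem [CE12], a subgraph may be replaced by another with the same theory and attachments. Moreover, for some constant r, copies with the same theory and attachments beyond the first r are irrelevant.

For v loose or the virtual root, form a graph G_v from D_v and its edges to N_v as follows. Replace the subtree of each topmost loose proper descendant u by the single vertex u, adjacent to N_u and labeled with its guessed theory. Keep at most r such vertices for each neighborhood and label. Provided the lower guesses are correct, the correctness of the guess at v is an MSO property of G_v. So is the truth of φ, at the virtual root.

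It remains to order G_v. Siblings with different sets N_u can be compared lexicographically along their common ancestors. Among siblings with the same set, boundedly many are loose. Fewer than h² are not loose, since otherwise their subtrees would supply the paths of a subdivided K_h. Finitely many colors thus order all siblings, and depth-first traversal orders G_v.

The level of this interpretation does not depend on φ. We may now check every G_v using the previous implication. ∎

*Proof of Corollary 3.* If NL = NP, the polynomial hierarchy equals NL. It contains every MSO property, so (A1) gives a collapse to level 1 over WORD and PERM.

Over WORD, MSO captures the linear-time hierarchy [MO97]. Each fixed level of the latter lies in a fixed closed level, because nondeterministic linear time is existential MSO with addition [Lyn82]. This gives the third row.

Finally, CΣ_ℓ lies in Σ_ℓ^p, whereas by padding the linear-time hierarchy contains complete problems for all levels of the polynomial hierarchy. A collapse over WORD, or over PERM, therefore collapses the polynomial hierarchy. In each case, Theorems 1 and 2 finish the argument. ∎

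## 5 Counting without Numbers

### 5.1 Yardsticks

*Proof of Lemma 5.* Put m₀ = m and m_{i+1} = m_i·2^{m_i}. For each i < h, cut A and B into runs of m_i consecutive elements, the last of which may be shorter. Mark the beginnings of the runs. On each complete run, write its number modulo 2^{m_i} in binary. On an incomplete run, write zeros.

Let R_{i+1}(x,y) say that R_i(x,y) holds and that R_i restricts to a bit-preserving bijection between the runs of x and y. By induction, R_i holds of equal positions, and holds only of positions congruent modulo m_i. Since m_h ≥ exp_h(m), the relation R_h is equality of positions. ∎

### 5.2 A Reference Set

We turn to Proposition 6. Assume T(k) ≥ k, and let W = A∪B be T-cohesive, with n elements. Bounded values of n are handled in FO, so let n be large. Let K be the largest integer with 4K·T(K) ≤ n^{1/8}. Then n is bounded by an elementary function of K.

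Two edge sets C and C′ are *linked* if there is a flow of at most one unit per edge whose net outflow at each vertex v is |C({v})| − |C′({v})|. This is MSO-definable and implies |C| = |C′|.

**Lemma 9.** *W has a K-element subset F with the following property. If F_k consists of the first k elements of F, then every subset of W of size 2T(k) has a subset linked to F_k.*

*Proof.* Call a vertex set X *minor* if |W(X)| ≤ T(K). We build F one element at a time, maintaining |F(X)| ≤ d(X) for all minor X. Call a minor set *tight* if equality holds.

For tight sets X and X′, submodularity gives

d(X∪X′) ≤ |F(X∪X′)| ≤ K.

By cohesion, X∪X′ or its complement is minor. The complement is not, since n > 3T(K). So X∪X′ is tight, and there is a largest tight set. Add to F a new edge of W whose smaller end lies outside it. This preserves the invariant.

Now let S ⊆ W have size 2T(k). By the max-flow min-cut theorem, it suffices to show that

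|F_k(X)| ≤ d(X) + |S(X)| for all X.

This is clear if d(X) ≥ k or X is minor. Otherwise |W(X̄)| ≤ T(k), so |S(X)| ≥ T(k) ≥ k. ∎

### 5.3 Addresses

*Proof of Proposition 6.* The formula guesses F. Each comparison constructed below implies equal cardinality regardless of what is guessed. We argue completeness for the intended guesses.

**Blocks.** For k ≤ K, cut W greedily from the left into shortest intervals that have a subset linked to F_k. Call them *k-blocks*, and let P_k be the set of their last elements. Blocks and the final leftover have length at most 2T(k). The set P_k is MSO-definable from the k-th element of F. Since the graph is connected, P₁ = W. Decomposing a flow into paths shows that a k-block has a subset linked to F_i for every i ≤ k.

**Comparing spread-out sets.** Let C ⊆ P_k and C′ ⊆ P_K. In the block of the p-th element of either set, mark a *token*: a subset linked to F_i, where i = 1 + (p mod k). The token of an element is recovered as the set of marks after the previous element and up to itself.

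Let R₀ say that two tokens are linked to a common set. Then R₀ is congruence of positions modulo k. Let Eq₀ assert that R_h is a bijection for some choice of tokens and marks. By Lemma 5, Eq₀ is complete for such pairs of size at most exp_h(k). Choose h, depending only on T, so that exp_h(k) ≥ 2T(k+1) for all k ≥ 1, and exp_h(K) ≥ n. The level of Eq₀ does not depend on h.

**Comparing small sets.** Let C ⊆ W have at most n^{1/4} elements. For x ∈ C, define

- C_k(x) = {p ∈ P_k : p < x and [p,x) contains no element of P_{k+1}}, for k < K;
- C_K(x) = {p ∈ P_K : p < x and the K-block of p meets C}.

The *address* of x is the sequence of the sizes of these sets. Addresses are distinct. Indeed, for x < y in C, take the largest k such that P_k meets [x,y). Then C_k(x) is a proper subset of C_k(y).

Guess a table of these addresses on consecutive elements of P_K, divided by marks into rows and fields. The k-th field of the row for x has |C_k(x)|+1 elements. The block of its first element carries a token linked to F_k, which identifies the field. The table takes at most 2K√n elements, and P_K is larger than that.

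Since |C_k(x)| ≤ 2T(k+1) for k < K, the formula Eq₀ can test whether a row describes x. Let Eq₁(C,C′) assert that there are tables for C and C′ such that "describes" is a bijection in both cases, and the two sets of row beginnings satisfy Eq₀. This is complete up to size n^{1/4}.

**Comparing arbitrary sets.** Let Eq_{i+1} cut both sets into runs and a remainder. It uses Eq_i to check that all runs have the same size, that the numbers of runs agree, and that the remainders agree. This squares the size up to which the test is complete. Hence Eq₄ is complete on all of W, and its level is bounded by an absolute constant. ∎

## 6 One Formula for All Widths

In this section, H is an ordered connected multigraph.

- A *carving of width c* is a recursive bipartition of its vertex set, down to singletons, in which every set has at most c boundary edges.
- H has *cutwidth at most b* if its vertices can be listed so that every prefix has at most b boundary edges.
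- The *congestion* of a spanning tree is the maximum, over its edges, of the number of edges of H between the two sides of that tree edge.

### 6.1 Steps and Territories

Fix thresholds c ≤ K. The *terminals* of a connected set A ≠ V(H) are its vertices with a neighbor outside A. The only terminal of V(H) is its least vertex ρ.

For |A| ≥ 2, a *step* on A is a partition of A into connected parts, together with a spanning tree of the multigraph obtained from H[A] by contracting the parts, such that:

1. every part B has d(B) ≤ c, and every terminal is a part by itself;
2. A∖B is connected for every part B with |B| ≥ 2;
3. the tree has congestion at most K.

A step is specified by two edge sets. The *canonical* step is the lexicographically first one. The *territories* are V(H) and, recursively, the nonsingleton parts of the canonical steps on territories. The thresholds *succeed* if every territory has a step.

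In that case, root each tree at its least part. Form the family consisting of all singletons and, for every territory, the unions of the parts in its subtrees, together with the parts themselves. This family is laminar. Each member has at most 2K boundary edges and at most K+1 children.

**Proposition 10.** *Success, and membership in this family, are expressed by fixed MSO formulas that use two additional predicates on edge sets, "size at most c" and "size at most K". There is an elementary function K(c) such that (c, K(c)) succeeds whenever H has a carving of width c.*

*Proof of the first assertion.* Canonical steps are clearly definable, so we only need to define territories. Consider a chain V(H) = A₀ ⊃ … ⊃ A_r, in which each set is a nonsingleton part of the canonical step on the previous one.

The *layers* A_i∖A_{i+1} and A_r are connected, by condition 2. By condition 1, edges join only equal or consecutive layers. If we color the layers by parity, they are therefore exactly the monochromatic components. Moreover, A_i consists of the vertices that cannot be reached from ρ without meeting the i-th layer.

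So one set variable encodes the whole chain. The formula guesses it, checks that the layers form a path starting at ρ, and checks the canonical step for each consecutive pair. ∎

For the second assertion, we need two lemmas.

### 6.2 Getting Rid of Congestion

**Lemma 11.** *A connected multigraph of cutwidth at most b has a spanning tree of congestion 2^{O(b log b)}, for b ≥ 2.*

*Proof.* Subdivide edges so that the vertices form columns, with edges only between consecutive columns, and at most b between any two. A spanning tree of the subdivision yields one of the original graph with no larger congestion.

Number the edges in each gap between columns. The *profile* of an interval of columns records which of the edges leaving it are attached to the same component of that interval. Profiles multiply in the monoid of partitions of 2b points, which has size M = 2^{O(b log b)}.

By Simon's factorization theorem [Sim90, Kuf08], the sequence of columns has a factorization tree of height at most 3M. Each inner node has either two children, or children that all have the same idempotent profile. We show by induction that every component of an interval at height i has a spanning tree whose congestion within that component is O(i·b³).

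Contract the components of the child intervals, obtaining a multigraph Q of degree at most 2b. Suppose Q has a spanning tree of congestion a. Combine it with the trees inside the contracted components. At most 2b subtrees hang from each component, so the congestion bound grows by at most 2ba. It thus suffices to achieve a = O(b²).

With two children, Q has at most b edges. In the idempotent case, any excursion of a path to the left of a child interval can be rerouted within the preceding child, because that child has the same profile as the whole prefix. The same holds on the right. Each child contributes at most 2b vertices to Q, so two vertices from the same child are at distance at most 6b.

Take a shortest path between the first and last children that Q meets. Attach all other vertices to it by a breadth-first forest, whose depth is at most 6b. Because the path is shortest, the ends of any edge of Q have tree distance at most 24b+2. Each tree edge is therefore used only by edges from O(b) consecutive gaps, and a = O(b²). ∎

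### 6.3 Finding a Step

The next lemma completes the proof of Proposition 10, since every territory has at most c terminals.

**Lemma 12.** *Suppose that H has a carving of width c, and that A is connected, with at least two vertices and at most c terminals. Then A has a step, for a threshold K elementary in c.*

*Proof.* Work in H[A]. Intersect the sets of the carving with A and take components. This gives a laminar family of connected sets with at most c boundary edges each. At most c edges run between different children of any member.

Fix a terminal s. For a terminal u, a *u-member* is a member that meets every path from s to u. Take as preliminary parts the maximal members that are singletons or are not u-members for any u. Every terminal is then a part. We claim that contracting these parts gives cutwidth at most 6c².

For a member B, let Λ(B) be the component of s in A∖B, or the empty set if s ∈ B. It has at most c boundary edges. Fix u, and list the minimal u-members B₁,…,B_r in the order in which a fixed path from s to u first visits them.

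For i < j, we have B_i ⊆ Λ(B_j). Also, B_j is disjoint from Λ(B_i). Otherwise it would be contained in Λ(B_i), and following the path from its last visit to B_i∪B_j would put u in Λ(B_i) or in Λ(B_j). Hence the sets Λ(B_i) form an increasing chain of unions of parts.

This chain divides A into slices Λ(B_{i+1})∖Λ(B_i), plus an initial and a final slice. A u-member that meets such a slice contains B_i or B_{i+1}, with only one option for the two end slices. To see this, note that it contains some B_j. If j < i, connectedness forces it to cross the boundary of Λ(B_i), so it meets, and hence contains, B_i. If j > i+1, the same argument applies to B_{i+1}.

Now group the parts by their slices for all terminals, and order the groups lexicographically. Within a group, order the parts by the postorder of their parents. Each such parent contains one of at most 2c specified minimal members. Consequently, every prefix of the resulting list is a Boolean combination of:

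- at most 2c sets Λ(B);
- at most 2c members;
- one union of children of a single member.

It has at most 2c² + 2c² + 2c ≤ 6c² boundary edges, proving the claim.

It remains to enforce condition 2. For a nonsingleton part B, the set Λ(B) contains all terminals. Its complement in A, the *hull* of B, is a connected union of parts, and all its boundary edges start in B. If a part B′ lies in the hull of B, so does its hull. If neither part lies in the hull of the other, the hulls are disjoint.

Take the maximal hulls and the remaining singletons as the final parts. They satisfy conditions 1 and 2. The contracted graph is an induced subgraph of the preliminary one, so Lemma 11 supplies the tree. ∎

## 7 Decomposing at All Scales

We now prove Proposition 7. Let G be ordered, connected and subcubic, with at least three vertices. Throughout, ℰ denotes an absolute elementary function, which may be enlarged from one occurrence to the next.

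### 7.1 Firm Cuts

Give the i-th edge weight 1+2^{−i}, and let w(X) be the weight of ∂X. Then w is submodular, d = ⌊w⌋, and distinct edge sets have distinct weights. "Lighter" refers to w.

A nonempty set is *solid* if it cannot be partitioned into two lighter sets. Solid sets are connected. A cut is *firm* if both sides are solid.

Solidity of X is MSO-definable. For a bipartition (Z₁,Z₂) of ∂X, attach a source to G[X] through Z₁ and a sink through Z₂. Then X is solid exactly when, for each bipartition, the lightest cut of this network is Z₁ or Z₂. Indeed, a partition of X into lighter sets gives a cut lighter than both, and such a cut gives such a partition. The lightest cut is a minimum cut with ties broken lexicographically.

**Firm cuts do not cross.** Suppose that A and B are sides of crossing firm cuts, with w(A) < w(B). As B is solid, we may assume w(A∩B) ≥ w(B), after complementing A if necessary. Submodularity gives w(Ā∩B̄) < w(A). As B̄ is solid, w(A∩B̄) ≥ w(B), and hence w(Ā∩B) < w(A). This contradicts the solidity of Ā.

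The firm cuts and the cuts around single vertices are therefore the edges, called *links*, of a tree whose leaves are the vertices of G. At an inner node ν, the links partition V into solid sets, the *branches* at ν. Contracting them gives the *torso* H_ν. We identify a set of branches with its union.

**Lemma 13 (Rounding).** *Fix ν.*

- (a) *Every X ⊆ V can be turned into a union of branches X′ with w(X′) ≤ w(X), by moving only branches that X splits. For each branch B, the number of edges of ∂B whose end in B changes sides is at most the number of edges of ∂X inside B.*
- (b) *If a cut of H_ν has at least two branches on each side, then one side can be partitioned into two lighter unions of branches.*

*Proof.* Suppose X splits B. By symmetry, assume w(B∩X) ≥ w(B). Submodularity gives w(X∪B) ≤ w(X). The inequality d(B∩X) ≥ d(B) is exactly the stated bound on edges. Repeating this for all split branches proves (a).

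The cut in (b) is not a link, so one side has a partition X₁∪X₂ into lighter sets. Move each split branch B to a set X_i with w(B∩X_i) ≥ w(B). The preceding inequality, applied to X_i and to the complement of the other set, shows that neither weight increases. ∎

### 7.2 Inside a Torso

Fix a torso H. For an edge set Z of H, let z(X) count its edges with an end in X. Call Z *well-linked* if min(z(X), z(X̄)) ≤ d(X) for all X ⊆ V(H). The edges at any single vertex are well-linked.

Choose a largest well-linked set Z, and let S be the set of its ends. The sets S, for all torsos, are the parameters of our formula. They take two bits per link, which we store as in Section 2.3.

**Lemma 14.** *Let X ⊆ V(H) satisfy d(X) ≤ k and z(X) ≤ k. Then the vertices of X have degree at most 3k, and X has a recursive bipartition into sets with at most 6k boundary edges in H.*

*Proof.* We first show that a well-linked set Z′, all of whose edges have an end in X, has at most 3k elements. Suppose not, so that |Z| > 3k too. Write z′ for the counting function of Z′. Choose the lightest Y with

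d(Y) ≤ k, z(Y) ≤ k, z′(Ȳ) ≤ k.

The set X is a candidate. Since z′(Y) > d(Y) and z(Ȳ) > d(Y), both sides have at least two vertices.

By Lemma 13(b), one side splits into lighter sets Y₁ and Y₂. Say it is Y; the other case is symmetric. By minimality, z′(Ȳ_i) > k, so z′(Y_i) ≤ k. But then |Z′| ≤ z′(Y₁) + z′(Y₂) + z′(Ȳ) ≤ 3k, a contradiction.

The degree bound follows. Now take A ⊆ X. If d(A) ≤ 3k, split off one vertex. Otherwise ∂A is not well-linked. So some set U has d(U) smaller than both the number of edges of ∂A touching U and the number touching Ū. Then A∩U and A∖U both have fewer boundary edges than A. ∎

A nonempty connected set X ⊆ V(H)∖S is *important* if every proper superset avoiding S has more boundary edges. By rounding, minimum cuts between unions of branches have the same size in H as in G. So importance is MSO-definable in G. We use three facts.

**(I1)** Every connected set avoiding S lies in an important set with no more boundary edges. Take a maximal one among its connected supersets that avoid S and minimize d.

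**(I2)** Every vertex lies in at most 4^j important sets with d ≤ j. This is the standard bound on important cuts [CF+15, Thm. 8.11].

**(I3)** If X and M are important, every component C of X∩M is important, and d(C) ≤ d(X).

For (I3), the inequality follows from d(X∪M) ≥ d(M). Take C′ ⊇ C as in (I1). Its minimality gives d(C′∩X) ≥ d(C′), hence d(C′∪X) ≤ d(X), and so C′ ⊆ X. Likewise C′ ⊆ M. Thus C′ = C.

Write M ≺ X if the least vertex of their symmetric difference lies in M. Partition an important set X according to membership in all important sets M ≺ X. The components of the resulting classes are the *cells* of X. For X ≺ X′, a cell of X′ that meets a cell of X is contained in it. So the cells of all important sets form a laminar family.

**Lemma 15.** *Let X be important with d(X) ≤ j, and put g(j) = 2j²4^j. Then X is partitioned by at most g(j) cells. Every cell contained in X, whichever important set it comes from, has at most g(j) boundary edges.*

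*Proof.* Let Γ(X) be the union of the boundaries of the important sets with d ≤ j that contain the inner end of an edge of ∂X. By (I2), |Γ(X)| ≤ j²4^j.

If M is important and not contained in X, then each component of M∩X contains such an inner end, since M is connected. By (I3), Γ(X) therefore includes every edge inside X that leaves M. This applies to all M ≺ X. So all boundary edges of the cells of X lie in Γ(X), which bounds their number.

Now let Q ⊆ X be a cell of M, and let C be the component of M∩X containing Q. An edge leaving Q either leaves C or is cut by some M′ ≺ M. Such an M′ is not contained in C. Hence ∂Q ⊆ Γ(C), and (I3) finishes the proof. ∎

The *scale* of a cell is the least value of d on an important set containing it. The scale of V(H) is |Z|.

**Lemma 16.** *If d(Y) ≤ j and z(Y) ≤ j, then Y is covered by at most ℰ(j) sets, each of which is a vertex of degree at most 3j or a cell of scale at most 7j². All vertices in these sets have degree at most 21j².*

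*Proof.* Y contains at most 2j vertices of S, each of degree at most 3j by Lemma 14. Hence d(Y∖S) ≤ 7j², and Y∖S has at most 7j² components. Apply (I1), Lemma 15 and Lemma 14 to each of them. ∎

### 7.3 Assembling the Family

Consider the laminar family of cells, single vertices and V(H). Let Q be a nonsingleton member of scale κ. Let H_Q be obtained from H[Q] by contracting the children of Q.

**H_Q has a carving of width ℰ(κ).** Every child has at most ℰ(κ) boundary edges. If Q is a cell, this follows from Lemmas 14 and 15. If Q = V(H), all degrees are at most κ, so the components of H−S are important sets with d ≤ 2κ², and Lemma 15 applies again.

Next, apply Lemma 14 to an important set witnessing the scale of Q, or to V(H), and restrict the bipartition to Q. Move each child to the side of its least vertex. Children are connected, so each set of the bipartition splits at most 6κ of them. The width is thus at most 6κ(1+ℰ(κ)).

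**We can count in H_Q.** We claim that every set of at most ℰ(κ) edges of H_Q is T-cohesive in G, for an absolute elementary T.

Take a cut of G of size j. If κ ≤ 7j², the size of the set is already elementary in j. Otherwise round the cut, and let Y be a side with z(Y) ≤ j. No set in the cover from Lemma 16 contains Q. So each lies in a child of Q or is disjoint from Q, and edges of H_Q can touch it only by leaving it. Hence at most ℰ(j) edges of H_Q touch Y. Undoing the rounding adds at most j, by Lemma 13(a).

**We can apply Section 6.** Represent the thresholds c ≤ K by initial segments of the edge list of H_Q. Implement a size test by asking whether a set is Eq_T to a subset of the segment.

These tests are exact for thresholds up to ℰ(κ). By Proposition 10, some pair of thresholds in this range succeeds; thresholds exceeding the number of edges can be truncated. Choose the successful pair with the least K, and then the least c. It lies in the exact range, and it is definable without further parameters.

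Add the family of Proposition 10 for every Q. We obtain a laminar family 𝓜_ν for each torso. Within a cell of scale κ, each of its members has at most ℰ(κ) boundary edges and ℰ(κ) children.

Cuts from different torsos do not cross. Let 𝓛 contain, for each nontrivial cut given by some 𝓜_ν, the side avoiding the least vertex ρ of G. Add V and {ρ}. This family is laminar and contains all singletons. It is defined by one fixed formula, since nodes, cells and contracted graphs can all be referred to by set variables. This proves Proposition 7(i).

### 7.4 Testing Cohesion

*Proof of Proposition 7(ii).* Put μ(X) = |W(X)|, and call a set *poor* if μ ≤ b. We choose E above all the elementary bounds that occur below. We may assume μ(V) > b·E(j). Then every cut of 𝓛 of size at most E(j) has exactly one poor side.

Call a link, or its branches, *thin* if its size is at most 21j², and *thick* otherwise. Orient the thin links away from their poor sides. After deleting them, there is a component R toward which all incident thin links point.

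If R is a leaf, the complement of one vertex is poor, so every cut has a poor side. Otherwise R consists of inner nodes. The thin branches at these nodes are poor and partition V.

Fix X with 1 ≤ d(X) ≤ j. At each ν ∈ R, round X, and choose a side Y′_ν with z(Y′_ν) ≤ j. Let Y_ν ∈ {X, X̄} be the corresponding side before rounding.

**Step 1: each node contributes little.** Cover Y′_ν as in Lemma 16. The covering sets consist of thin branches, and we claim that they are poor. If one is not, take a minimal member of 𝓜_ν inside it that is not poor. This is not a single branch. It has at most ℰ(j) children, all poor, and its complement is poor too. So μ(V) ≤ b·ℰ(j), a contradiction.

Rounding moves at most j branches. Hence the part of Y_ν in the thin branches at ν has measure at most b·ℰ(j).

**Step 2: all nodes choose the same side.** A thick branch B at ν is not in Y′_ν, by Lemma 14. By Lemma 13(a), at most j edges of ∂B have their end in B inside Y_ν.

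If the two nodes of a thick link chose different sides, all but 2j edges of that link would belong to ∂X. The link would have size at most 3j, which is impossible. So all Y_ν equal one set Y.

**Step 3: few nodes contribute.** Mark a node of R if one of its thin branches contains an end of an edge of ∂X. At most 2j nodes are marked. At most 2j nodes have marked nodes in three or more directions. Let ν be of neither kind.

A thick branch at ν that meets Y is not contained in Y, by Step 2. Being connected, it contains an edge of ∂X, so a marked node lies in its direction. Hence Y meets at most two thick branches at ν.

Let D be the part of Y in the thin branches at ν, and suppose D ≠ ∅. Since ν is unmarked, every edge leaving D ends in Y, and therefore in one of those two branches. Thus d(D) ≤ 2j. Distinct edge sets have distinct weights, so one of these branches, say B, receives more than half of the weight of ∂D. Then

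w(B∪D) < w(B) and w(D) < w(B).

So D and B̄∖D partition B̄ into lighter sets. But a thick link is a firm cut. This contradiction shows that D is empty.

At most 4j nodes therefore contribute to Y. By Step 1, μ(Y) ≤ 4j·b·ℰ(j) ≤ b·E(j). ∎
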